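\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Exact growth rates for semigroups under Kreiss-type resolvent bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fastest growth that a polynomial resolvent bound allows for $C_0$-semigroups on Hilbert spaces, and for positive semigroups on $L^p$-spaces and spaces of continuous functions. On a Hilbert space, the Kreiss condition with constant $K$ implies growth of order at most $t^{1-(K-\sqrt{K^2-1})^2}$, and this order is attained. On Hilbert spaces we also find the exact rate for a large class of non-polynomial resolvent bounds. As an application we obtain the exact growth exponent for the powers of a Hilbert space operator with a given Kreiss constant.
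\end{abstract}

\maketitle

\section{Introduction}

Consider a $C_0$-semigroup $(T(t))_{t\geq0}$ with generator $-A$ on a Banach space $X$. Suppose that $\C_-\subseteq\rho(A)$ and that, for a nondecreasing $g:(0,\infty)\to(0,\infty)$,
\begin{equation}\label{eq:R}
\|(\lambda+A)^{-1}\|\leq g(1/\Real\lambda)\qquad(\lambda\in\C_+).
\end{equation}
For $g(t)=Kt$ this is the Kreiss condition, which in general is compatible with exponential growth \cite{EZ}. Rozendaal and Veraar \cite{RV} proved that \eqref{eq:R} implies
\begin{equation}\label{eq:RV}
\|T(t)\|\leq C(g(t)+1)\qquad(t>0)
\end{equation}
for asymptotically analytic semigroups, and also in the following three settings. To each of them we attach an exponent $p$.
\begin{itemize}
\item[(H)] $X$ is a Hilbert space, and $p=2$.
\item[(L)] The semigroup is positive, $X=L^p(\Omega)$, and $1\leq p<\infty$.
\item[(C)] The semigroup is positive, $p=\infty$, and the Banach lattice $X$ is a closed subspace of $C_b(\Omega)$ which is a sublattice or contains $\one_\Omega$.
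\end{itemize}
Their main theorem is the case $g(t)=K(t^\alpha+1)$. For $\alpha<1$ the semigroup is then exponentially stable. For $\alpha\geq1$ the true rate was left undetermined.

We find this rate in all three settings. For $\alpha=1$ it depends on the value of $K$, in the following way. For $\beta\geq0$ let $\kappa_p(\beta)\in[1,\infty]$ be the norm on $L^p(0,\infty)$ of the scalar operator
\begin{equation}\label{eq:model}
f\mapsto\Big[t\mapsto\int_0^t e^{-(t-s)}(t/s)^\beta f(s)\ud s\Big],
\end{equation}
and for $K>1$ set
\[
\beta_p(K):=\sup\{\beta\geq0\mid\kappa_p(\beta)\leq K\},\qquad \theta_p(K):=\beta_p(K)+\beta_{p'}(K).
\]
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$ and $K>1$. Then $0<\theta_p(K)<1$, and
\begin{equation}\label{eq:theta2}
\theta_2(K)=1-\big(K-\sqrt{K^2-1}\big)^2.
\end{equation}
\begin{enumerate}
\item Assume \textup{(H)}, \textup{(L)} or \textup{(C)}, and let \eqref{eq:R} hold with $g(t)=Kt+K_0$ for some $K_0\geq0$. Then
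\[
\|T(t)\|\leq C(1+t)^{\theta_p(K)}\qquad(t\geq0),
\]
where $C$ depends only on $p$, $K$, $K_0$ and $\sup_{0\leq t\leq1}\|T(t)\|$.
\item There is a positive $C_0$-semigroup on an $L^p$-space (on a space $C_0(\Omega)$ if $p=\infty$) which satisfies \eqref{eq:R} with $g(t)=Kt$, and for which $\|T(t)\|\geq c(1+t)^{\theta_p(K)}$ for some $c>0$ and all $t\geq0$.
\item For each $\alpha>1$ there is a positive $C_0$-semigroup on such a space which satisfies \eqref{eq:R} with $g(t)=t^\alpha+1$, and for which $\|T(t)\|\geq c(1+t)^\alpha$ for some $c>0$ and all $t\geq0$.
\end{enumerate}
\end{theorem}

For $p=2$ the examples act on Hilbert spaces, so the theorem is exact up to a multiplicative constant in each of the three settings.

The linear bound for Kreiss bounded semigroups from \cite{EZ,RV} was lowered by a logarithmic factor in \cite{Ar22,AC}, and \cite{AC} also contains a bound $O(t^{1-\varepsilon})$ for positive semigroups on AL- and AM-spaces. The strongest earlier result that we know is due to Arnold \cite{Ar26}. In the settings (H) and (L), for $1<p<\infty$, he obtained $\|T(t)\|=O(t^{1-\varepsilon})$ with
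\[
\varepsilon=\tfrac1q\log_2\big(1+(2eK)^{-q}\big),\qquad q=\min(p,p').
\]
Coine, Laforge and Ricard \cite{CLR} extended estimates of this type to noncommutative $L^p$-spaces. The examples in \cite{EZ,CLR} show that every exponent below $1$ occurs for some $K$, but they do not identify the exponent that belongs to a given $K$. On Hilbert spaces Arnold's exponent exceeds $0.97$ for every $K$. By contrast, $\theta_2(5/4)=3/4$, and $\theta_2(K)\to0$ as $K\downarrow1$. For every $K$ the gap $1-\theta_2(K)$ is more than ten times $\varepsilon$. Part (3) removes the loss in \cite[Example 3.5]{RV}. Together, parts (2) and (3) answer, for polynomial $g$, the optimality question raised after \cite[Theorem 3.8]{RV}.

On Hilbert spaces we can also let the Kreiss constant vary with $\Real\lambda$.

\begin{theorem}\label{thm:general}
Let $g(t)=tk(t)$, where $k:(0,\infty)\to(1,\infty)$ is nondecreasing and $\inf k>1$. Set
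\[
\delta(t):=\big(k(t)-\sqrt{k(t)^2-1}\big)^2,\qquad V(t):=\exp\Big(\int_1^t\frac{\delta(s)}{s}\ud s\Big).
\]
\begin{enumerate}
\item If $X$ is a Hilbert space and \eqref{eq:R} holds, then $\|T(t)\|\leq Cg(t)/V(t)$ for some $C\geq0$ and all $t\geq1$.
\item If $k^{-2}$ is convex and $\sup_{t>0}k(2t)/k(t)<\infty$, then some $C_0$-semigroup on a Hilbert space satisfies \eqref{eq:R} and $\|T(t)\|\geq cg(t)/V(t)$ for some $c>0$ and all $t\geq1$.
\end{enumerate}
\end{theorem}

Let $I(t):=\int_1^t s\,g(s)^{-2}\ud s$. Dell'Oro, Farina and Pata \cite{DFP} proved that $\|T(t)\|=O(g(t)I(t)^{-1/2})$, without assuming that $k$ is monotone. Since $\frac14k^{-2}\leq\delta\leq k^{-2}$, part (1) replaces $I^{-1/2}$ by a factor which is at most $e^{-I/4}$. For $g$ as in part (2), the bound \eqref{eq:RV} is optimal if and only if $I$ is bounded. For example, if $g(t)=bt\sqrt{\log(e+t)}$ with $b>1$, then the exact rate is $t(\log t)^{\frac12-\frac1{4b^2}}$, whereas \cite{DFP} gives $t\sqrt{\log t/\log\log t}$.

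We do not treat asymptotically analytic semigroups, nor the exact rate for $K=1$ and $K_0>0$. We have not found an analogue of Theorem \ref{thm:general} for $p\neq2$.

The proofs start by testing the resolvent on scalar multiples of a single orbit. This device appears in work of Helffer and Sj\"ostrand \cite{HS10,HS21} and, together with a reversal of the orbit, in \cite{Ar26}. It yields a weighted Hardy inequality for each value of $\Real\lambda$. Riccati equations were used in this context in \cite{HS21,HSV}. The new step is to combine the inequalities for all values of $\Real\lambda$ into an almost monotone quantity, so that no constant is lost from one scale to the next. Our examples are direct sums of weighted shifts with two-sided power weights, as in Bonilla and M\"uller \cite{BM}; see also \cite{STW,EZ}. We add a downward jump in the middle of the weight, which makes the Kreiss constant exact.

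Both theorems are proved in Section \ref{sec:growth}. In Section \ref{sec:discrete} we apply the method to powers of operators.

\section{Notation and preliminaries}

We write $\C_\pm:=\{\lambda\in\C\mid\pm\Real\lambda>0\}$, and $p'$ is the conjugate exponent of $p$. The letters $C$ and $c$ denote positive constants which may change from line to line, and $u\asymp v$ means $cv\leq u\leq Cv$.

A \emph{weight} on $[0,L]$, for $L\geq1$, is a piecewise continuous function $m$ with $m(0)=1$ and $0<\inf m\leq\sup m<\infty$. We write $m\in\W_M(L)$ if in addition $m(t)\leq Mm(s)$ whenever $0\leq t-s\leq1$. For $a>0$ set
\[
S_a^mf(t):=\int_0^te^{-a(t-s)}\frac{m(t)}{m(s)}f(s)\ud s\qquad(0\leq t\leq L),
\]
and let $\|S_a^m\|_p$ be the norm of $S_a^m$ on $L^p(0,L)$. The \emph{reflected weight} $m^*(t):=m(L)/m(L-t)$ belongs to $\W_M(L)$ if $m$ does. By duality,
\begin{equation}\label{eq:dual}
\|S_a^{m^*}\|_{p'}=\|S_a^m\|_p.
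\end{equation}
Let $p<\infty$, and let $\psi$ be Lipschitz with $\psi(0)=0$. Applying $S_a^m$ to $e^{-at}m\psi'$ gives the Hardy inequality
\begin{equation}\label{eq:hardy}
\int_0^Le^{-pat}|\psi|^pm^p\ud t\leq\|S_a^m\|_p^p\int_0^Le^{-pat}|\psi'|^pm^p\ud t.
\end{equation}
For $m\in\W_M(L)$, the choice $\psi(t)=\min(t,1)$ shows that
\begin{equation}\label{eq:apriori}
\int_0^Le^{-pat}m^p\ud t\leq M^p\big(1+\|S_a^m\|_p^p\big).
\end{equation}

For $1<p<\infty$ set
\[
\Phi_p(\eta):=\tfrac1{p'}e^{-p'\eta}+\tfrac1pe^{p\eta}\qquad(\eta\in\R).
\]
This function is strictly convex, its minimum is $\Phi_p(0)=1$, and $\Phi_{p'}(\eta)=\Phi_p(-\eta)$. We use the following differential form of the Schur test.

\begin{lemma}\label{lem:schur}
Let $1<p<\infty$ and $a,R>0$. Let $h=\log m$ and $\eta$ be piecewise $C^1$ on $[0,L]$, possibly with jumps. Suppose that $\eta-h$ has no downward jumps, and that elsewhere
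\begin{equation}\label{eq:schur}
\eta'\geq h'-a+R^{-1}\Phi_p(\eta).
\end{equation}
Then $\|S_a^m\|_p\leq R$.
\end{lemma}

\begin{proof}
Let $f\geq0$, $u:=S_a^mf$ and $E:=e^{-p\eta}u^p$. Since $u/m$ is absolutely continuous, $E$ has no upward jumps. Between the jumps $u'=(h'-a)u+f$. By \eqref{eq:schur}, Young's inequality and the identity $p+p'=pp'$,
\[
E'\leq pe^{-p\eta}\big(u^{p-1}f-R^{-1}\Phi_p(\eta)u^p\big)\leq R^{p-1}f^p-R^{-1}u^p.
\]
Now integrate, using $E(0)=0\leq E(L)$.
\end{proof}

\section{Growth results}\label{sec:growth}

\subsection{Reduction to scalar weights}

The geometry of $X$ enters only through the next lemma.

\begin{lemma}\label{lem:transfer}
Assume \textup{(H)}, \textup{(L)} or \textup{(C)}, as well as \eqref{eq:R}. Let $L\geq1$, and let $x$ be a unit vector with $T(L)x\neq0$. Then $m(t):=\|T(t)x\|$ is a continuous weight in $\W_M(L)$, where $M:=\sup_{0\leq t\leq1}\|T(t)\|$, and $\|S_a^m\|_p\leq g(1/a)$ for all $a>0$.
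\end{lemma}

\begin{proof}
The first claim follows from the semigroup law. For $b>0$ the operator $A+b$ satisfies \eqref{eq:R} with a constant function $g$, so $e^{-bt}T(t)$ is bounded by \eqref{eq:RV}. Hence $e^{-at}T(t)\one_{t\geq0}$ is strongly integrable, with Fourier transform $(a+i\xi+A)^{-1}$.

Convolution with this kernel has norm at most $g(1/a)$ on $L^p(\R;X)$. In case (H) this is Plancherel's theorem. In cases (L) and (C), convolution with a strongly integrable kernel of positive operators has norm equal to the norm of the integral of the kernel, by \cite[Theorem 2]{We} and \cite[Proposition 3.7]{RV}. For $p=\infty$ this holds on piecewise continuous functions of compact support, which suffices because $\|S_a^m\|_\infty=\|S_a^m\one\|_\infty$.

For $0\leq f\in L^p(0,L)$, apply the convolution to $F(s):=f(s)T(s)x/m(s)$, extended by zero. One has $\|F(s)\|=f(s)$ and
\[
\Big\|\int_0^te^{-a(t-s)}T(t-s)F(s)\ud s\Big\|=S_a^mf(t)\qquad(0\leq t\leq L).\qedhere
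\]
\end{proof}

\subsection{Power weights}

We now construct an extremal function for the operator \eqref{eq:model}. Let $\eta_p$ be the positive solution of $\Phi_p(\eta)=K$.

\begin{lemma}\label{lem:power}
Let $1<p<\infty$ and $K>1$. Then $\beta:=\beta_p(K)\in(0,1/p')$. Set $d:=1-p'\beta$ and $v(t):=t^{p\beta}e^{-pt}$.
\begin{enumerate}
\item The equation
\begin{equation}\label{eq:riccati}
\eta'(t)=\beta/t-1+K^{-1}\Phi_p(\eta(t))
\end{equation}
has a solution on $(0,\infty)$ with $\eta\leq\eta_p$.
\item There are positive $C^1$ functions $\varphi$ and $H$ on $(0,\infty)$, and constants $C_1,C_2>0$, such that $\varphi'>0$ and
\begin{equation}\label{eq:H}
H'=v\big((K\varphi')^p-\varphi^p\big),\qquad v\varphi^p\leq C_1H/t-C_2H'.
\end{equation}
Moreover, $\varphi(t)\asymp H(t)\asymp t^d$ on $(0,1]$, and $H$ decays exponentially at infinity.
\item If $p=2$, then $d=(K-\sqrt{K^2-1})^2$.
\end{enumerate}
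\end{lemma}

\begin{proof}
For now let $\beta\in[0,1/p')$ be a free parameter, and set $d=1-p'\beta$. In terms of $z=e^{p'\eta}$, equation \eqref{eq:riccati} reads
\begin{equation}\label{eq:z}
z'=(1-d)z/t+G(z),\qquad G(z):=K^{-1}\big(1+(p'-1)|z|^p\big)-p'z.
\end{equation}
The map $z\mapsto[t\mapsto t\int_0^1\sigma^{d-1}G(z(\sigma t))\ud\sigma]$ is a contraction on the unit ball of $C[0,t_0]$ for small $t_0$, locally uniformly in $\beta$. Its fixed point solves \eqref{eq:z}, depends continuously on $\beta$, and satisfies
\begin{equation}\label{eq:z0}
z(t)=t/(Kd)+O(t^2)\qquad(t\downarrow0).
\end{equation}
Extend it to a maximal solution. This solution stays positive since $G(0)>0$, so it defines a solution $\eta$ of \eqref{eq:riccati}.

Let $E_+$ be the set of $\beta$ for which $\eta$ exceeds $\eta_p$ at some time. In that case $\eta$ increases from then on. If $\beta\notin E_+$, then the solution is global, and the inequality $(t^{d-1}e^{p't}z)'\geq t^{d-1}/K$ gives $e^{p'\eta_p}\geq z(1)\geq e^{-p'}/(Kd)$. Hence $E_+$ contains all $\beta$ close to $1/p'$.

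Let $E_-$ be the set of $\beta$ for which there are $t_1>0$ and $\bar\eta>\eta(t_1)$ with
\[
\beta/t_1-1+K^{-1}\Phi_p(\bar\eta)<0.
\]
In that case $\bar\eta<\eta_p$, and $\eta$ cannot reach $\bar\eta$ after time $t_1$. Thus $E_-\cap E_+=\emptyset$. Also $0\in E_-$, as one sees by taking $\bar\eta=0$ and $t_1$ small.

Both sets are open in $[0,1/p')$, so some $\beta>0$ lies in neither. For this $\beta$ the solution is global and $\eta\leq\eta_p$. Moreover, for each $\bar\eta\in(0,\eta_p)$ one has $\eta(t)\geq\bar\eta$ for all large $t$. Hence $\eta(t)\to\eta_p$ as $t\to\infty$.

Define $\varphi>0$ by $\varphi'/\varphi=1/(Kz)$ and $\varphi(1)=1$, and set $H:=Kv\varphi^pz^{1-p}$. By \eqref{eq:riccati},
\[
H'/H=K^{-1}(z^{-1}-z^{p-1})=-K^{-1}\Phi_p'(\eta),
\]
which is the identity in \eqref{eq:H}. The behavior of $\varphi$ and $H$ near zero follows from \eqref{eq:z0}. Since $\Phi_p'(\eta_p)>0$, one has $H'\leq-cH$ on some interval $[t_2,\infty)$, so $H$ decays exponentially. On $(0,t_2]$ one has $H+|H'|\leq CH/t$. As $z$ is bounded, $v\varphi^p\leq CH$ everywhere. These three estimates give the inequality in \eqref{eq:H}.

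It remains to show that this $\beta$ is $\beta_p(K)$. Lemma \ref{lem:schur}, applied on compact subintervals of $(0,\infty)$, gives $\kappa_p(\beta)\leq K$. The operator \eqref{eq:model} maps the positive function $f:=t^\beta e^{-t}\varphi'\in L^p(0,\infty)$ to $t^\beta e^{-t}\varphi$. The latter has norm $K\|f\|_p$, because $\int_0^\infty H'=0$. Increasing $\beta$ strictly increases the kernel, so $\kappa_p(b)>K$ for all $b>\beta$. Hence $\beta=\beta_p(K)$.

This identification applies to any $\beta$ for which \eqref{eq:z} has a positive solution on $(0,\infty)$ that satisfies \eqref{eq:z0} and tends to $e^{p'\eta_p}$. For $p=2$, let $d$ be as in (3) and set $\sigma:=2d/(1+d)$, so that $K^{-2}=\sigma(2-\sigma)$. Substitution shows that $z(t)=t/(K(d+\sigma t))$ is such a solution, with limit $d^{-1/2}=e^{2\eta_2}$. This proves (3).
\end{proof}

The endpoint cases are more explicit. Since $\kappa_1(\beta)=\infty$ for $\beta>0$, one has $\beta_1(K)=0$. For $0\leq\beta<1$,
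\begin{equation}\label{eq:kinfty}
\kappa_\infty(\beta)=\sup_{\tau>0}\ \tau\int_0^1e^{-\tau(1-\sigma)}\sigma^{-\beta}\ud\sigma.
\end{equation}
The expression under the supremum tends to $0$ as $\tau\to0$ and to $1$ as $\tau\to\infty$. Thus $\kappa_\infty$ is finite, convex and nondecreasing on $[0,1)$, with $\kappa_\infty(0)=1$ and $\kappa_\infty(1-)=\infty$. It follows that $\beta_\infty(K)\in(0,1)$. For $\beta=\beta_\infty(K)$ the supremum equals $K>1$, and is therefore attained.

Together with Lemma \ref{lem:power}, this proves \eqref{eq:theta2} and $0<\theta_p(K)<1$.

\subsection{The Kreiss condition}

By Lemma \ref{lem:transfer}, Theorem \ref{thm:main}(1) is a consequence of the following scalar statement.

\begin{proposition}\label{prop:kreiss}
Let $p\in[1,\infty]$, $K>1$ and $K_0\geq0$. Let $m\in\W_M(L)$, with $m$ continuous if $p\in\{1,\infty\}$. If $\|S_a^m\|_p\leq K/a+K_0$ for all $a\in(0,1]$, then $m(L)\leq CL^{\theta_p(K)}$, where $C$ depends only on $p$, $K$, $K_0$ and $M$.
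\end{proposition}

\begin{proof}
First let $1<p<\infty$, and use the notation of Lemma \ref{lem:power}. Set $w(t):=t^{-p\beta}m(t)^p$ and
\[
Q(a):=\int_1^Lw(t)H(at)\frac{\ud t}{t}\qquad(0<a\leq1).
\]
Apply \eqref{eq:hardy} to the function $\psi$ that equals $t\varphi(a)$ on $[0,1]$ and $\varphi(at)$ on $[1,L]$. One has $\varphi(a)\asymp a^d$ and $p\beta-p+pd=d-1$. After multiplying by $a^{p\beta}(1+K_0a/K)^{-p}$ we therefore obtain
\[
\Big(1+\frac{K_0a}{K}\Big)^{-p}\int_1^Lw(t)(v\varphi^p)(at)\ud t\leq\int_1^Lw(t)\big(v(K\varphi')^p\big)(at)\ud t+Ca^{d-1}.
\]
The two parts of \eqref{eq:H} now give
\begin{align*}
Q'(a)=\int_1^Lw(t)H'(at)\ud t&\geq-Ca\int_1^Lw(t)(v\varphi^p)(at)\ud t-Ca^{d-1}\\
&\geq-CC_1Q(a)+CC_2aQ'(a)-Ca^{d-1}.
\end{align*}
Hence there is an $a_0\in(0,1]$, independent of $m$ and $L$, such that $Q'(a)\geq-C(Q(a)+a^{d-1})$ on $(0,a_0]$. By \eqref{eq:apriori} and the exponential decay of $H$, one has $Q(a_0)\leq C$. Since $d>0$, Gronwall's inequality shows that $Q\leq C$ on $(0,a_0]$.

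Take $a=a_0/L$. For $t\leq L$ one has $H(at)\geq c(t/L)^d\geq ct/L$, so $\int_1^Lw\leq CL$. Therefore
\[
\|m\|_{L^p(0,L)}\leq CL^{1/p+\beta_p(K)}.
\]
By \eqref{eq:dual}, the same estimate holds for $m^*$ with $p'$ in place of $p$. H\"older's inequality gives
\[
Lm(L)=\int_0^Lm(t)m^*(L-t)\ud t\leq CL^{1+\beta_p(K)+\beta_{p'}(K)},
\]
as required.

Next let $p=\infty$ and $\beta:=\beta_\infty(K)$, and let $\tau$ be a maximizer in \eqref{eq:kinfty}. Then $\mathrm{d}\pi(\sigma):=K^{-1}\tau e^{-\tau(1-\sigma)}\sigma^{-\beta}\ud\sigma$ is a probability measure on $(0,1)$. Set $u(t):=t^\beta/m(t)$. The inequality $S_a^m\one(t)\leq K/a+K_0$, with $a=\tau/t$, reads
\begin{equation}\label{eq:renewal}
\int_0^1u(\sigma t)\ud\pi(\sigma)\leq\Big(1+\frac{K_0\tau}{Kt}\Big)u(t)\qquad(\tau\leq t\leq L).
\end{equation}
Let $\varepsilon:=(1-\beta)/2$ and $\chi(t):=1+t^{-\varepsilon}$. Since $\int\sigma^{-\varepsilon}\ud\pi>1$, there is a $t_1\geq\max(1,\tau)$ such that, for $t\geq t_1$,
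\[
\int_{1/t}^1\chi(\sigma t)\ud\pi(\sigma)=1+t^{-\varepsilon}\int_0^1\sigma^{-\varepsilon}\ud\pi+O(t^{-2\varepsilon})>\Big(1+\frac{K_0\tau}{Kt}\Big)\chi(t).
\]
With $c:=M^{-t_1-1}/3$ one has $u>c\chi$ on $[1,\min(t_1,L)]$. A first point $t\in(t_1,L]$ with $u(t)=c\chi(t)$ would contradict \eqref{eq:renewal}. Hence $u(L)\geq c$, that is, $m(L)\leq CL^\beta$.

The case $p=1$ follows from the case $p=\infty$ by \eqref{eq:dual}, since $m^*(L)=m(L)$.
\end{proof}

\subsection{Hilbert spaces}

For $p=2$ the extremal function is explicit, and this allows its exponent to vary. In the setting of Theorem \ref{thm:general}, the function $\delta$ is nonincreasing, $\delta_0:=\sup\delta<1$, and
\begin{equation}\label{eq:kdelta}
k^{-2}=4\delta/(1+\delta)^2.
\end{equation}

\begin{proposition}\label{prop:hilbert}
Let $k$ and $V$ be as in Theorem \ref{thm:general}. Let $m\in\W_M(L)$ satisfy $\|S_a^m\|_2\leq k(1/a)/a$ for all $a>0$. Then
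\[
\int_0^\ell m^{-2}\ud t\geq cV(\ell)\qquad(1\leq\ell\leq L),
\]
where $c>0$ depends only on $k$ and $M$.
\end{proposition}

\begin{proof}
Replacing $\delta(t)$ by $\frac1{\log2}\int_t^{2t}\delta(u)\frac{\mathrm{d}u}{u}\in[\delta(2t),\delta(t)]$ increases $k$, and changes $V$ on $[1,\infty)$ by a factor of at most $2$. So we may assume that $\delta$ is locally Lipschitz. Leaving $k$ as it is, we now redefine $\delta(t):=1$ and $V(t):=t$ for $t<1$. Then $\delta$ is still nonincreasing, and $V'=\delta V/t\leq1$.

For $\ell\geq1$ write
\[
d:=\delta(\ell),\qquad\tau:=2t/\ell,\qquad\mathrm{d}\nu:=m^2V^2t^{-2}e^{-\tau}\one_{[0,L]}\ud t.
\]
Inside integrals, $\delta$ stands for $\delta(t)$. Let $s:=(1-d)/(1+d)$ and $a:=1/(s\ell)$. By \eqref{eq:kdelta}, $k(1/a)^{-2}\geq k(\ell)^{-2}=1-s^2$. So \eqref{eq:hardy} with $\psi=Ve^{(1-s)at}$ gives
\[
\int\big[(\delta+(1-s)at)^2-(1-s^2)a^2t^2\big]\ud\nu\geq0.
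\]
Since $at=\tau/(2s)$, multiplication by $1-d$ turns this into
\begin{equation}\label{eq:tested}
\int\big[(1-d)\delta^2+2d\delta\tau-d\tau^2\big]\ud\nu\geq0.
\end{equation}
Define the locally Lipschitz function
\[
Q(\ell):=\int\delta^2\Big(1+\frac{\tau}{1-d}\Big)\ud\nu=\int_0^Lm^2(V')^2e^{-\tau}\Big(1+\frac{\tau}{1-d}\Big)\ud t.
\]
By \eqref{eq:apriori}, $Q(1)\leq C$. Since $e^{-\tau}(1+\tau)$ is decreasing, $Q(u)\leq Q(\ell)/(1-\delta_0)$ for $1\leq u\leq\ell$. Inserting $2\delta\tau\leq\tau^2/2+2\delta^2$ into \eqref{eq:tested} gives $d\int\tau^2\ud\nu\leq4Q(\ell)$, and hence
\begin{equation}\label{eq:mass}
\int_0^\ell m^2V^2\ud t\leq e^2\ell^2Q(\ell)/\delta(\ell)\qquad(1\leq\ell\leq L).
\end{equation}

Now differentiate $Q$. The term that comes from the variation of $d$ is nonpositive, so for almost all $\ell\in[1,L]$,
\[
(1-d)\big(\ell Q'(\ell)-d\,Q(\ell)\big)\leq\int\delta^2\big[\tau^2-2d\tau-d(1-d)\big]\ud\nu.
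\]
Adding $d$ times the left-hand side of \eqref{eq:tested} bounds this by
\[
\int(\delta-d)\,\tau\,\big[(\delta+d)\tau-2d\delta\big]\ud\nu.
\]
For $t\geq\ell$ the integrand is nonpositive, because $\delta\leq d$ and $\tau\geq2$. For $t<\ell$ it is at most $(\delta^2-d^2)\tau^2$, and
\[
\delta(t)^2-d^2\leq\one_{(0,1)}(t)+\int_{\max(t,1)}^\ell2\delta(u)|\delta'(u)|\ud u.
\]
By Fubini's theorem and \eqref{eq:mass},
\[
(1-d)\big(\ell Q'(\ell)-d\,Q(\ell)\big)\leq\frac4{\ell^2}\Big(M^2+2e^2\int_1^\ell u^2Q(u)|\delta'(u)|\ud u\Big).
\]
Thus $\ell Q'(\ell)\leq(\delta(\ell)+Cr(\ell))(Q(\ell)+1)$, where
\[
r(\ell):=\ell^{-2}\Big(1+\int_1^\ell u^2|\delta'(u)|\ud u\Big)\quad\text{satisfies}\quad\int_1^\infty r(\ell)\frac{\ud\ell}{\ell}\leq1.
\]
Gronwall's inequality gives $Q(\ell)\leq CV(\ell)$. Finally, by the Cauchy--Schwarz inequality,
\[
V(\ell)^2\leq\int_0^\ell m^2(V')^2\ud t\int_0^\ell m^{-2}\ud t\leq e^2Q(\ell)\int_0^\ell m^{-2}\ud t.\qedhere
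\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Let $L\geq2$, and let $m$ be as in Lemma \ref{lem:transfer}. Applying $S^m_{1/L}$ to $m^{-1}\one_{(0,L/2)}$ shows that
\[
\|1/m\|_{L^2(0,L/2)}\,\|m\|_{L^2(L/2,L)}\leq e\,g(L).
\]
The second factor equals $m(L)\|1/m^*\|_{L^2(0,L/2)}$. Proposition \ref{prop:hilbert} applies to both $m$ and $m^*$, so $m(L)V(L/2)\leq Cg(L)$. Since $V(L)\leq2V(L/2)$, the proof is complete.
\end{proof}

\subsection{Optimality}

We first note that Lemma \ref{lem:transfer} has a converse.

\begin{lemma}\label{lem:realize}
Let $p\in[1,\infty]$ and $\omega\geq0$. For each integer $n\geq2$ let $m_n$ be a weight on $[0,n]$, continuous if $p=\infty$, such that
\[
m_n(t)\leq e^{\omega(t-s)}m_n(s)\quad(s\leq t),\qquad\|S_a^{m_n}\|_p\leq g(1/a)\quad(a>0).
\]
Then there is a positive $C_0$-semigroup on an $L^p$-space (on a space $C_0(\Omega)$ if $p=\infty$) which satisfies \eqref{eq:R} and
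\[
\|T(t)\|\geq e^{-3\omega}m_n(n)\qquad(n\geq2,\ n-2\leq t\leq n-1).
\]
\end{lemma}

\begin{proof}
On $L^p(0,n)$, or on $C_0((0,n])$ if $p=\infty$, define
\[
T_n(t)f(s):=\frac{m_n(s)}{m_n(s-t)}f(s-t)\one_{s>t}.
\]
This is a positive nilpotent $C_0$-semigroup with $\|T_n(t)\|\leq e^{\omega t}$. Its Laplace transform at $\lambda\in\C_+$ is dominated by $S^{m_n}_{\Real\lambda}$. Hence the $\ell^p$-sum of these semigroups (the $c_0$-sum if $p=\infty$) is a $C_0$-semigroup satisfying \eqref{eq:R}. For the lower bound, test $T_n(t)$ on a function supported in $(0,1)$.
\end{proof}

Given $\gamma\in(0,1]$ and positive $C^1$ functions $u_1,u_2$ on $[0,\infty)$ with $u_1(0)=u_2(0)=1$, define
\begin{equation}\label{eq:glue}
m_n(t):=\begin{cases}u_1(t),&0\leq t<n/2,\\ \gamma\,u_1(n/2)u_2(n/2)/u_2(n-t),&n/2\leq t\leq n.\end{cases}
\end{equation}
If $(\log u_j)'\leq\omega$ for $j=1,2$, then $m_n$ satisfies the first condition in Lemma \ref{lem:realize}. The next lemma provides the second.

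\begin{lemma}\label{lem:glue}
Let $1<p<\infty$ and $a,R>0$. Suppose that $\xi_1\in C^1[0,\infty)$ satisfies \eqref{eq:schur} with $h=\log u_1$, and that $\xi_2\in C^1[0,\infty)$ satisfies it with $h=\log u_2$ and with $p'$ in place of $p$. If $\gamma\leq e^{-\xi_1(n/2)-\xi_2(n/2)}$, then $\|S_a^{m_n}\|_p\leq R$.
\end{lemma}

\begin{proof}
Set $\eta(t):=\xi_1(t)$ for $t<n/2$ and $\eta(t):=-\xi_2(n-t)$ for $t\geq n/2$. Since $\Phi_{p'}(\xi)=\Phi_p(-\xi)$, inequality \eqref{eq:schur} holds on both halves. The jump of $\eta-\log m_n$ at $n/2$ is $-\xi_1(n/2)-\xi_2(n/2)-\log\gamma\geq0$. Now apply Lemma \ref{lem:schur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $1<p<\infty$. In \eqref{eq:glue} take
\[
u_1(t):=(1+t)^{\beta_p(K)},\qquad u_2(t):=(1+t)^{\beta_{p'}(K)},\qquad\gamma:=e^{-\eta_p-\eta_{p'}}.
\]
For $a>0$ set $\xi_1(t):=\eta(a(1+t))$, with $\eta$ as in Lemma \ref{lem:power}(1), and define $\xi_2$ in the same way for $p'$. These functions satisfy \eqref{eq:schur} with equality for $R=K/a$, and $\xi_1\leq\eta_p$, $\xi_2\leq\eta_{p'}$. By Lemma \ref{lem:glue}, $\|S_a^{m_n}\|_p\leq K/a$ for all $a$ and $n$. As $m_n(n)=\gamma(1+n/2)^{\theta_p(K)}$, Lemma \ref{lem:realize} with $\omega=1$ gives the example.

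For $p=\infty$ take $m_n(t):=(1+t)^{\beta_\infty(K)}$. By scaling, $\|S_a^{m_n}\|_\infty\leq K/a$. For $p=1$ take the reflections of these weights.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $b_1:=\frac1{p'}+\frac{\alpha-1}2$ and $b_2:=\frac1p+\frac{\alpha-1}2$. In \eqref{eq:glue} take $u_j(t):=(1+t)^{b_j}$ and $\gamma:=1$, so that $m_n(n)=(1+n/2)^\alpha$. For $s\leq t$,
\[
\frac{m_n(t)}{m_n(s)}\leq\Big(1+\frac{t-s}{1+s}\Big)^{b_1}\Big(1+\frac{t-s}{1+n-t}\Big)^{b_2}.
\]
Hence the kernel of $S_a^{m_n}$ is at most
\[
Ce^{-a(t-s)/2}\big(1+a^{-b_1}(1+s)^{-b_1}\big)\big(1+a^{-b_2}(1+n-t)^{-b_2}\big).
\]
Expand the product. Since $1/u_1\in L^{p'}(0,\infty)$ and $1/u_2\in L^p(0,\infty)$, the inequalities of H\"older and Young give
\[
\|S_a^{m_n}\|_p\leq C\big(a^{-1}+a^{-(\alpha+1)/2}+a^{-\alpha}\big).
\]
Also $m_n(t)\leq e^{\alpha(t-s)}m_n(s)$, so $\|S_a^{m_n}\|_p\leq(a-\alpha)^{-1}$ for $a>\alpha$. Lemma \ref{lem:realize} thus yields a semigroup with $\|T(t)\|\geq c(1+t)^\alpha$.

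For $\varepsilon>0$ and $a=\Real\lambda$, the resolvent associated with $(T(\varepsilon t))_{t\geq0}$ has norm at most $C\varepsilon^{\alpha-1}a^{-\alpha}$ if $a\leq2\alpha\varepsilon$, and at most $(a-\alpha\varepsilon)^{-1}$ otherwise. Let $a_1:=2^{-1/(\alpha-1)}$. One has $2/a\leq a^{-\alpha}$ for $a\leq a_1$, and $\inf_{a\geq a_1}(a^{-\alpha}+1-a^{-1})>0$. So for small $\varepsilon$ the resolvent is bounded by $a^{-\alpha}+1$ for all $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
The function $\delta=2/(1+\sqrt{1-k^{-2}})-1$ is a convex increasing function of $k^{-2}$, so it is convex. With the doubling condition this gives $\ell|\delta'(\ell)|\leq2\delta(\ell/2)\leq C\delta(\ell)$ almost everywhere.

\emph{The weight.} Let $\Lambda:=4/(1-\delta_0)$. For $\ell\geq1$ set
\[
Z(\ell):=\Lambda\ell/\delta(\ell),\qquad t(\ell):=\int_1^\ell\delta(u)Z'(u)\ud u.
\]
Then $t'(\ell)\asymp1$, so the inverse function satisfies $\ell(t)\asymp1+t$. The function $\zeta(t):=Z(\ell(t))$ is $C^1$, with $\zeta'(t)=1/\delta(\ell(t))$. Define $h$ by $h(0)=0$ and
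\[
2h'=(\zeta'-1)/\zeta.
\]
Then $0\leq h'\leq1$. Moreover,
\[
\int_0^t\frac{\ud s}{\zeta(s)}=\int_1^{\ell(t)}\frac{\delta Z'}{Z}\ud u=\log V(\ell(t))+\delta(1)-\delta(\ell(t)).
\]
It follows that
\begin{equation}\label{eq:size}
\zeta(t)\asymp tk(t)^2,\qquad e^{2h(t)}\asymp tk(t)^2/V(t)\qquad(t\geq1).
\end{equation}

\emph{The Schur test.} Fix $a>0$, and set $d:=\delta(1/a)$ and $R:=k(1/a)/a$. Let $\ell\mapsto u-b\ell$ be a supporting line of $\delta$ at $1/a$. Then $b\geq0$ and $u=d+b/a\leq\delta_0$. Dividing $u-b\ell\leq\delta(\ell)$ by $\delta(\ell)$ gives
\begin{equation}\label{eq:support}
u\zeta'-1\leq b\zeta/\Lambda.
\end{equation}
Set $\sigma:=2u/(1+u)$ and $\sigma_0:=2d/(1+d)$, so that $\sigma_0\leq\sigma<1$ and $R^{-2}=a^2\sigma_0(2-\sigma_0)$ by \eqref{eq:kdelta}. Let $y:=1/\zeta+\sigma a$, and define $\xi$ by $e^{-2\xi}=Ry$. For $p=2$ and $\eta=\xi$, inequality \eqref{eq:schur} reads $-y'\geq y^2+2(h'-a)y+R^{-2}$. This simplifies to
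\[
\sigma(\zeta'+1)-2\leq a\zeta(\sigma-\sigma_0)(2-\sigma-\sigma_0).
\]
By \eqref{eq:support}, the left-hand side is at most $\frac{2b\zeta}{(1+u)\Lambda}$. Since $2-\sigma-\sigma_0\geq\frac{1-d}{1+d}$, the right-hand side is at least $\frac{2b\zeta}{1+u}\cdot\frac{1-d}{(1+d)^2}$. So \eqref{eq:schur} holds, by the choice of $\Lambda$.

\emph{The jump.} Since $\sigma\geq\sigma_0\geq\frac12k(1/a)^{-2}$,
\[
e^{-2\xi(n/2)}\geq\frac1{2k(1/a)}+\frac{k(1/a)}{a\,\zeta(n/2)}\geq\frac{\gamma_0}{k(n)}
\]
for some $\gamma_0\in(0,1]$ independent of $a$ and $n$. To see the last inequality, use the first term if $1/a\leq n$, and use the second term and \eqref{eq:size} if $1/a>n$.

Now take $u_1=u_2=e^h$ and $\gamma=\gamma_0/k(n)$ in \eqref{eq:glue}. Lemma \ref{lem:glue} gives $\|S_a^{m_n}\|_2\leq g(1/a)$ for all $a$ and $n$. By \eqref{eq:size}, $m_n(n)=\gamma e^{2h(n/2)}\asymp g(n)/V(n)$. Lemma \ref{lem:realize} completes the proof.
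\end{proof}

\section{Application to powers of operators}\label{sec:discrete}

Let $B$ be a bounded operator on a Hilbert space, with spectrum in the closed unit disc. The discrete Kreiss condition is
\begin{equation}\label{eq:discrete}
\|(\lambda-B)^{-1}\|\leq\frac{K}{|\lambda|-1}\qquad(|\lambda|>1).
\end{equation}
It implies $\|B^n\|=O(n/\sqrt{\log n})$ by \cite{BM,CCEL}, and $\|B^n\|=O(n^{1-\varepsilon})$ by \cite{Ar26}, with the same $\varepsilon$ as in the introduction. Exponents arbitrarily close to $1$ occur as $K$ varies \cite{STW,BM}. We determine the exponent for each $K$.

\begin{theorem}\label{thm:discrete}
Let $K>1$ and $\theta:=1-(K-\sqrt{K^2-1})^2$. Every Hilbert space operator $B$ satisfying \eqref{eq:discrete} satisfies $\|B^n\|\leq Cn^\theta$ for some $C\geq0$ and all $n\geq1$. There is such an operator with $\|B^n\|\geq cn^\theta$ for some $c>0$ and all $n\geq1$.
\end{theorem}

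\begin{proof}
Given positive numbers $\mu_j$, let $D_a$ be the matrix with entries $e^{-a(i-j)}\mu_i/\mu_j$ for $i\geq j$ and zero for $i<j$.

Let $x$ be a unit vector with $B^nx\neq0$, and set $\mu_j:=\|B^jx\|$ for $0\leq j\leq n$. By Plancherel's theorem, convolution with $(e^{-aj}B^j)_{j\geq0}$ has norm at most $K/(1-e^{-a})$ on square summable sequences. Testing on $(f_jB^jx/\mu_j)_j$ gives the same bound for $\|D_a\|$. The weight $m(t):=\mu_{\lfloor t\rfloor}$ lies in $\W_M(n)$ with $M=\max(1,\|B\|)$, and
\[
\|S_a^m\|_2\leq e^a\|D_a\|\leq K/a+K_0\qquad(0<a\leq1)
\]
for a constant $K_0$ that depends only on $K$. Proposition \ref{prop:kreiss} gives the upper bound.

For the example, let $n$ be even, and let $m_n$ be the weight from the proof of Theorem \ref{thm:main}(2) for $p=2$. For an integer $N\geq1$ to be chosen, set $m(t):=m_n(t/N)$ on $[0,nN]$. Then $\|S_a^m\|_2\leq K/a$ by scaling, and $m$ is nondecreasing on each interval $(j,j+1)$. Let
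\[
\mu_j:=\exp\Big(\int_j^{j+1}\log m\ud t\Big)\qquad(0\leq j<nN),
\]
and let $B_n$ be the nilpotent shift on $\C^{nN}$ with $B_ne_j=(\mu_{j+1}/\mu_j)e_{j+1}$. Then $\|B_n\|\leq e^{1/N}$, and $\|B_n^j\|\geq e^{-3}m_n(n)\geq cn^\theta$ for $(n-2)N\leq j<nN$.

The matrix $P_{ij}:=\langle S_a^m\one_{(j,j+1)},\one_{(i,i+1)}\rangle$ has norm at most $K/a$. By Jensen's inequality $P_{ij}\geq(D_a)_{ij}$ for $i>j$, and by monotonicity $P_{jj}\geq e^{-a}/2$. Hence, for $|\lambda|=e^a$,
\begin{align*}
(|\lambda|-1)\|(\lambda-B_n)^{-1}\|&\leq(1-e^{-a})\|D_a\|\leq(1-e^{-a})\Big(\frac Ka+1-\frac{e^{-a}}2\Big)\\
&=K-\frac{K-1}2a+O(a^2).
\end{align*}
This is at most $K$ for $a\leq a_0$, where $a_0>0$ depends only on $K$. Choose $N$ so large that $0<(e^{a_0}-e^{1/N})^{-1}\leq K/(e^{a_0}-1)$. The Neumann series then gives \eqref{eq:discrete} for $|\lambda|\geq e^{a_0}$ as well. The orthogonal sum of the operators $B_n$ has the required properties.
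\end{proof}

\end{document}
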